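\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{An elementary count of friezes in type $D_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Friezes, Dynkin types, arithmetical structures, compositions}

\begin{abstract}
We give a short proof of Fontaine and Plamondon's formula for the number of friezes of type $D_n$, using only the defining relations. To each frieze we attach a list of $n$ non-negative integers, and we show that a list with sum $n-m$ occurs once for every divisor of $m$. The formula in type $B_n$ follows.
\end{abstract}
\maketitle

%--------------------------------------------
\section{Introduction}

The enumeration of friezes began with Conway and Coxeter \cite{ConCox73}, who found that the patterns introduced in \cite{Coxeter71} are counted by Catalan numbers. These patterns are the type $A$ case of a notion which comes from cluster algebras and exists for every Dynkin diagram. This note is about type $D$.

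We use the definition of \cite[Section 3]{ARS10} and \cite[Section 1]{FP16}. Fix an orientation of a Dynkin diagram $\Delta$ with vertices $1,\ldots,n$ and Cartan matrix $C$. A \emph{frieze of type $\Delta$} is an array of positive integers $a(k,i)$, with rows $1\leq k\leq n$ and columns $i\in\mathbb{Z}$, satisfying
\[
 a(k,i)\,a(k,i+1)=1+\prod_{k\to l}a(l,i)^{|C_{l,k}|}\prod_{l\to k}a(l,i+1)^{|C_{l,k}|}.
\]
Figure \ref{figu::frieze} shows an example.

\begin{figure}[ht]
\[
\begin{array}{c|cccccccc}
 i & \cdots & 0&1&2&3&4&5&\cdots\\ \hline
 a(1,i) & \cdots & 1&3&1&4&4&1&\cdots\\
 a(2,i) & \cdots & 2&2&3&15&3&2&\cdots\\
 a(3,i) & \cdots & 1&5&11&11&5&1&\cdots\\
 a(4,i) & \cdots & \mathbf{1}&6&\mathbf{2}&6&\mathbf{1}&2&\cdots\\
 a(5,i) & \cdots & 2&\mathbf{3}&4&\mathbf{3}&2&\mathbf{1}&\cdots
\end{array}
\]
\caption{Six columns of a $D_5$ frieze, with the zigzag $(u_i)$ in bold.}
\label{figu::frieze}
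\end{figure}

Morier-Genoud, Ovsienko and Tabachnikov \cite{MGOT12} found that type $D_4$ has $51$ friezes. The general formula, which we prove again here, is due to Fontaine and Plamondon \cite{FP16}. Write $d(m)$ for the number of positive divisors of $m$.

\begin{theorem}[\ref{theo::main}]
There are exactly $\sum_{m=1}^n d(m)\binom{2n-m-1}{n-m}$ friezes of type $D_n$.
\end{theorem}

Their formula in type $B_n$ comes out of the same argument.

\begin{corollary}[\ref{coro::B}]
There are exactly $\sum_{1\leq g\leq\sqrt{n+1}}\binom{2n+1-g^2}{n}$ friezes of type $B_n$.
\end{corollary}

The proof in \cite{FP16} passes from friezes to cluster algebras, and then to tagged arcs in a punctured polygon \cite{Schiffler08}. It extracts a triangulation by means of the Conway--Coxeter theorem and a result of Thomas \cite[Appendix]{BM09}, and it counts the triangulations with Catalan and ballot numbers. Felikson and Tumarkin \cite{FelTum24} obtain the classification by triangulations for all bordered surfaces, using hyperbolic geometry. Muller \cite{Muller23} has a short proof of finiteness in all Dynkin types, which does not give the count.

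Our proof has two steps and relies on no outside result. First, a frieze is given by a closed formula in terms of the zigzag $(u_i)$ through its last two rows, and this zigzag has period $n$. Second, we sort the zigzags by the $n$ integers
\[
 c_i=\lceil u_{i+1}/u_i\rceil-1 .
\]
One induction shows that each list $(c_i)$ with sum $n-m$ comes from exactly $d(m)$ friezes. The binomial coefficient in the theorem is the number of such lists.

Several ingredients have earlier sources. The operation behind the induction, inserting the sum of two neighbouring terms, goes back to \cite{ConCox73}. The type $A$ version of the closed formula is classical; see \cite{Coxeter71} and the survey \cite{MG15}. In type $D$, the formula expresses $\lambda$-lengths in a punctured disc, and the number $s$ below is the length of the horocycle at the puncture \cite{FomThu18,FelTum24}. The $u_i$ are the weights of the spokes in \cite{FP16}, where the divisors also arise from the case of equal spokes. The proportionality of the two zigzags appears in \cite{BM09,Sprung26}.

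The closest work to our second step is that of Braun et al.\ \cite{BCC18} on arithmetical structures, which builds on \cite{CV18}. They show that $\binom{2n-m-1}{n-m}$ counts the cyclic sequences of $n$ positive integers, exactly $m\geq1$ of them equal to $1$, in which each term divides the sum of its neighbours. They use the same insertions, and one of their proofs is a bijection with multisets. Proposition \ref{prop::code} is a variant of their result. What this note adds is the direct passage from the frieze relations to such sequences, and the use of the explicit numbers $c_i$, which lets a single induction both classify and count them.

%--------------------------------------------
\section{Friezes of type $D_n$}

%........................
\subsection{The frieze relations}

The number of friezes does not depend on the orientation. Indeed, removing an arrow $p\to q$ cuts the diagram in two. Replacing $a(k,i)$ by $a(k,i+1)$ for all $k$ on the side of $p$ is a bijection onto the friezes for the orientation in which this arrow is reversed.

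Let $n\geq3$, where $D_3=A_3$, and choose the arrows $1\to2\to\cdots\to n-1$ and $n-2\to n$. With the convention $a(0,i)=1$, the relations are
\begin{align}
 a(k,i)\,a(k,i+1)&=1+a(k-1,i+1)\,a(k+1,i) \quad (1\leq k\leq n-3),\label{eq::arm}\\
 a(n-2,i)\,a(n-2,i+1)&=1+a(n-3,i+1)\,a(n-1,i)\,a(n,i),\label{eq::branch}\\
 a(k,i)\,a(k,i+1)&=1+a(n-2,i+1) \quad (k=n-1,\,n).\label{eq::fork}
\end{align}
A solution in positive real numbers is determined by its column $0$: the relations give column $i+1$ from column $i$ in the order $k=1,\ldots,n$, and column $i$ from column $i+1$ in the opposite order.

%........................
\subsection{Description of friezes by cycles}

A \emph{cycle of length $n\geq1$} is a family $u=(u_i)$ of positive real numbers indexed by the integers modulo $n$. We do not identify a cycle with its rotations. Put
\[
 s=s(u)=\sum_{i=0}^{n-1}\frac{1}{u_iu_{i+1}},\qquad q_i=\frac{u_{i-1}+u_{i+1}}{u_i}.
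\]
We call $u$ \emph{admissible} if the three numbers $u_i$, $su_i$ and $q_i$ are integers for every $i$.

Define real numbers $t_i$, for $i\in\mathbb{Z}$, by $t_0=0$ and $t_{i+1}-t_i=1/(u_iu_{i+1})$, and write
\[
 [i,j]=u_iu_j(t_j-t_i).
\]
For $n\geq3$, let $a_u$ be the array with $a_u(k,i)=[i,i+k+1]$ for $0\leq k\leq n-2$, and
\[
 \big(a_u(n-1,i),\,a_u(n,i)\big)=
 \begin{cases}(u_i,\,su_i)&\text{if $i$ is even,}\\ (su_i,\,u_i)&\text{if $i$ is odd.}\end{cases}
\]

\begin{proposition}\label{prop::description}
The map $u\mapsto a_u$ is a bijection from admissible cycles of length $n$ to friezes of type $D_n$.
\end{proposition}

\begin{proof}
The map is injective, since $u$ can be read from the last two rows of $a_u$. The rest follows from three statements about arbitrary cycles.

\emph{Step 1. The array $a_u$ is a positive solution of \eqref{eq::arm}--\eqref{eq::fork}.} The $t_i$ increase, so the entries are positive. We have $[i,i+1]=1$, and expanding the products gives
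\[
 [i,j]\,[i+1,j+1]-[i+1,j]\,[i,j+1]=[i,i+1]\,[j,j+1]=1.
\]
With $j=i+k+1$, this is \eqref{eq::arm}. With $j=i+n-1$, it is \eqref{eq::branch}, because $t_{i+n}=t_i+s$ and so $[i,i+n]=u_i\cdot su_i$. Finally, \eqref{eq::fork} holds because
\[
 1+[i+1,i+n]=1+u_{i+1}u_i\Big(s-\frac1{u_iu_{i+1}}\Big)=su_iu_{i+1}.
\]

\emph{Step 2. Every frieze $a$ equals $a_u$ for some cycle $u$.} Put $x_j=a(j-1,0)$ for $1\leq j\leq n-1$, and $x_n=a(n-1,0)\,a(n,0)$. Set $u_0=u_n=a(n-1,0)$, and define positive numbers $u_{n-1},\ldots,u_1$, in this order, by
\[
 u_jx_{j+1}=u_{j+1}x_j+u_0\qquad(1\leq j\leq n-1).
\]
Dividing by $u_0u_ju_{j+1}$, we get
\[
 \frac{x_{j+1}}{u_0u_{j+1}}=\frac{x_j}{u_0u_j}+\frac1{u_ju_{j+1}}.
\]
Since $x_1=1$, it follows that $x_j/(u_0u_j)=t_j$, that is, $x_j=[0,j]$, for $1\leq j\leq n$. In particular $x_n=su_0^2$, so $a(n,0)=su_0$. Thus $a$ and $a_u$ have the same column $0$, and they are equal.

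\emph{Step 3. The entries of $a_u$ are integers if and only if $u$ is admissible.} The last two rows consist of the numbers $u_i$ and $su_i$. For the other rows, the equalities $u_{j\pm1}t_{j\pm1}=u_{j\pm1}t_j\pm1/u_j$ give
\[
 [i,j+1]=q_j\,[i,j]-[i,j-1].
\]
As $[i,i]=0$ and $[i,i+1]=1$, row $1$ consists of the numbers $[i,i+2]=q_{i+1}$. If these are integers, the recurrence shows that all $[i,j]$ with $j\geq i$ are integers.
\end{proof}

%........................
\subsection{Cycles with a given code}

The \emph{code} of a cycle $u$ is the list of non-negative integers $c_i=\lceil u_{i+1}/u_i\rceil-1$, indexed modulo $n$. Note that $c_i=0$ if and only if $u_{i+1}\leq u_i$.

\begin{proposition}\label{prop::code}
Let $c$ be any list of $n\geq1$ non-negative integers, and let $m=n-\sum_ic_i$. The number of admissible cycles with code $c$ is $d(m)$ if $m\geq1$, and $0$ otherwise.
\end{proposition}

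\begin{proof}
If no $c_i$ is zero, then $m\leq0$. No cycle has this code, since a cycle cannot increase at every step.

If every $c_i$ is zero, then $m=n$, and the cycles with code $c$ are the constant ones. The constant cycle with value $g$ has $u_i=g$, $su_i=n/g$ and $q_i=2$. It is admissible exactly when $g$ is a divisor of $n$.

These two cases cover $n=1$, and we proceed by induction on $n$. In the remaining case, we can fix a position $i$ modulo $n$ with $c_{i-1}>0$ and $c_i=0$. Let $c'$ be obtained from $c$ by deleting position $i$ and lowering $c_{i-1}$ by $1$. The length and the sum both drop by $1$, so $m$ is unchanged. It is therefore enough to find a bijection between the admissible cycles with code $c$ and those with code $c'$.

An admissible cycle $u$ with code $c$ has $u_{i-1}<u_i$ and $u_{i+1}\leq u_i$. The positive integer $q_i$ is then less than $2$, so $u_i=u_{i-1}+u_{i+1}$. Hence $u$ comes from a unique cycle $u'$ of length $n-1$ by an insertion at position $i$:
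\[
 u'=(\ldots,x,\,y,\ldots)\quad\longmapsto\quad u=(\ldots,x,\,x+y,\,y,\ldots).
\]
(When $n=2$, both $x$ and $y$ are the only term of $u'$.) It remains to check two facts about this insertion, for an arbitrary cycle $u'$.

\emph{The cycle $u$ has code $c$ if and only if $u'$ has code $c'$.} Indeed, the ratio $y/x$ is replaced by the two ratios $y/x+1$ and $y/(x+y)<1$, and the other ratios stay the same.

\emph{The cycle $u$ is admissible if and only if $u'$ is.} The two cycles have the same $s$, because
\[
 \frac1{x(x+y)}+\frac1{(x+y)y}=\frac1{xy}.
\]
So at each old position $j$, the numbers $u_j$ and $su_j$ are unchanged. The number $q_j$ changes by an integer, since $(x+y)/x=y/x+1$ and $(x+y)/y=x/y+1$. At the new position, the three numbers are $x+y$, $sx+sy$ and $1$, which are integers when $u'$ is admissible.
\end{proof}

For example, the code $(2,0,1,0,0)$ reduces to $(2,0,0,0)$, then to $(1,0,0)$, then to $(0,0)$. Undoing these steps gives
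\[
 (g,g)\mapsto(g,2g,g)\mapsto(g,3g,2g,g)\mapsto(g,3g,2g,3g,g),
\]
where $g$ divides $2$. The frieze of Figure \ref{figu::frieze} is the case $g=1$.

%........................
\subsection{Counting friezes}

The formula is now a matter of adding up over all codes.

\begin{theorem}\label{theo::main}
For $n\geq3$, there are exactly $\sum_{m=1}^n d(m)\binom{2n-m-1}{n-m}$ friezes of type $D_n$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop::description}, we may count admissible cycles of length $n$. By Proposition \ref{prop::code}, their codes are the lists of $n$ non-negative integers with sum $n-m$ for some $1\leq m\leq n$, and each such list occurs $d(m)$ times. For a given $m$, these lists correspond to arrangements of $n-m$ stars and $n-1$ bars, so there are $\binom{2n-m-1}{n-m}$ of them.
\end{proof}

%--------------------------------------------
\section{Friezes of type $B_n$}

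With the conventions of \cite{FP16}, the relations of type $B_n$ are those of type $D_{n+1}$ with the last two rows set equal to each other.

\begin{corollary}\label{coro::B}
For $n\geq2$, there are exactly $\sum_{1\leq g\leq\sqrt{n+1}}\binom{2n+1-g^2}{n}$ friezes of type $B_n$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop::description}, we must count the admissible cycles of length $n+1$ with $s=1$. Fix a code with sum $n+1-m$, where $m\geq1$. The proof of Proposition \ref{prop::code} matches the admissible cycles having this code with the constant cycles of length $m$ whose value $g$ divides $m$. The matching preserves $s$, so $s=m/g^2$. Hence the code contributes one frieze if $m$ is a square, and none otherwise. There are $\binom{2n+1-g^2}{n}$ codes with $m=g^2$.
\end{proof}

%------------------------------------------------
\begin{thebibliography}{99}

\bibitem{ARS10} I. Assem, C. Reutenauer and D. Smith, \emph{Friezes}, Adv. Math. {\bf 225} (2010), 3134--3165.
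\bibitem{BM09} K. Baur and R. Marsh, \emph{Frieze patterns for punctured discs}, with an appendix by H. Thomas, J. Algebraic Combin. {\bf 30} (2009), 349--379.
\bibitem{BCC18} B. Braun, H. Corrales, S. Corry, L. D. Garc\'{\i}a Puente, D. Glass, N. Kaplan, J. L. Martin, G. Musiker and C. E. Valencia, \emph{Counting arithmetical structures on paths and cycles}, Discrete Math. {\bf 341} (2018), 2949--2963.
\bibitem{ConCox73} J. H. Conway and H. S. M. Coxeter, \emph{Triangulated polygons and frieze patterns}, Math. Gaz. {\bf 57} (1973), 87--94 and 175--183.
\bibitem{CV18} H. Corrales and C. E. Valencia, \emph{Arithmetical structures on graphs}, Linear Algebra Appl. {\bf 536} (2018), 120--151.
\bibitem{Coxeter71} H. S. M. Coxeter, \emph{Frieze patterns}, Acta Arith. {\bf 18} (1971), 297--310.
\bibitem{FelTum24} A. Felikson and P. Tumarkin, \emph{Friezes from surfaces and Farey triangulation}, arXiv:2410.13511.
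\bibitem{FomThu18} S. Fomin and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part II: Lambda lengths}, Mem. Amer. Math. Soc. {\bf 255} (2018), no. 1223.
\bibitem{FP16} B. Fontaine and P.-G. Plamondon, \emph{Counting friezes in type $D_n$}, J. Algebraic Combin. {\bf 44} (2016), 433--445; arXiv:1409.3698.
\bibitem{MG15} S. Morier-Genoud, \emph{Coxeter's frieze patterns at the crossroads of algebra, geometry and combinatorics}, Bull. Lond. Math. Soc. {\bf 47} (2015), 895--938.
\bibitem{MGOT12} S. Morier-Genoud, V. Ovsienko and S. Tabachnikov, \emph{2-frieze patterns and the cluster structure of the space of polygons}, Ann. Inst. Fourier {\bf 62} (2012), 937--987.
\bibitem{Muller23} G. Muller, \emph{A short proof of the finiteness of Dynkin friezes}, arXiv:2312.11394.
\bibitem{Schiffler08} R. Schiffler, \emph{A geometric model for cluster categories of type $D_n$}, J. Algebraic Combin. {\bf 27} (2008), 1--21.
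\bibitem{Sprung26} F. I. Sprung, \emph{How large can $B_n$- and $D_n$-friezes be?}, arXiv:2609.31537.

\end{thebibliography}
\end{document}
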